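\documentclass[prd,aps,nofootinbib,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Reliability of complete gravitational waveforms built from short, disconnected numerical simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Complete waveforms for black-hole binaries are usually built by attaching a post-Newtonian (PN) inspiral to a numerical-relativity (NR) simulation that runs through merger. About ten NR orbits are enough to detect many systems, but the length needed for an accurate signal grows as a power of the signal-to-noise ratio $\rho$ and of the inverse symmetric mass ratio $1/\eta$. Even at 4.5PN order it scales as $\rho/\eta^2$. We show, within an explicit model of PN and NR errors, that most of these orbits need not be simulated. We construct \emph{gapped hybrids} from one merger run and several short runs whose relative times and phases are unknown. Their phase error is provably below $1/\rho$ at all frequencies, so the guarantee covers every total mass and detector and needs no optimization over physical parameters. If the PN remainder is analytic in the logarithm of the frequency and the nonsecular NR errors are oscillatory, $O(\ln^3(\rho/\eta))$ orbits suffice, in addition to $O(1/\eta)$ orbits near merger. For less regular remainders and errors we determine the optimal number of orbits up to a constant factor. We also prove that, at the same numerical tolerances, no scheme whose runs all continue to merger can improve on the standard power law, even if it is judged by its fitting factor. The secular accuracy that we demand of the simulations is necessary for every scheme. All results are analytical worst-case bounds.
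\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave (GW) observations of merging black holes are interpreted by comparing detector data with model signals. The louder the event, the smaller the modeling error that can be tolerated~\cite{Lindblom}, and the next generation of detectors will need considerably better models than the present one~\cite{Puerrer}.

Two methods supply most of the input. Post-Newtonian (PN) theory describes the early inspiral, and numerical relativity (NR) describes the last orbits, the merger and the ringdown. A \emph{hybrid} waveform switches from the first to the second at some matching frequency. Lowering this frequency reduces the PN error only slowly, while the length of the simulation rises steeply~\cite{MacDonald}.

How long the simulation has to be was first studied by comparing hybrids built from different PN approximants~\cite{Hannam,Damour,MacDonald,Boyle}. Ohme, Hannam and Husa~\cite{Ohme} showed that this comparison can be made without NR data and can be optimized over the physical parameters. They estimated that about ten NR orbits suffice for detection, except for systems with both large spins and unequal masses. Without the optimization their requirements were much more severe. To make the error indistinguishable at a signal-to-noise ratio (SNR) of 20, they needed 212 GW cycles for an equal-mass nonspinning binary and 730 for mass ratio 4 and spins 0.8.

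All ingredients have improved since then. The nonspinning phase is known to 4.5PN order~\cite{Blanchet}. Hybridization now includes frame fixing and a fit of the PN parameters~\cite{Sun24}, and effective-one-body models are calibrated to hundreds of simulations~\cite{Foo}. For one nonspinning binary, Sun \emph{et al.}~\cite{Sun26} find that adding test-mass terms through 6PN order keeps the flux error below the present NR error until about five orbits before merger. Simulations have reached 350 GW cycles~\cite{Szilagyi}, although their own error grows with their length~\cite{Mitman}. Still, any fixed PN order leaves a remainder, and hybridization is expected to limit the accuracy for future detectors unless the simulations become longer~\cite{Prasad}. These approaches all take their NR input from the uninterrupted final part of the inspiral.

In this paper we remove that restriction. The phase of an inspiral is determined by its chirp rate as a function of frequency, and a short simulation can measure the chirp rate locally. We therefore place short runs at selected frequencies and leave the gaps between them unsimulated. Let $Q_*$ denote the length scale required by a standard hybrid. We prove that the total number of orbits can be reduced from order $Q_*$ to order $\ln^3Q_*$ for oscillatory numerical errors, and to order $Q_*^{2/(2+r)}$ for errors that have $r$ bounded antiderivatives. The latter rate is optimal. We also prove that neither calibration nor parameter optimization takes the requirement below order $Q_*$ in the worst case, as long as every run continues to merger. To our knowledge, this is the first construction of this kind with an error guarantee, and these are the first matching lower bounds on the NR length.

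Several of our tools are borrowed. The alignment-independent function $Q=\omega^2/\dot\omega$ is a standard diagnostic~\cite{Baiotti,DNB}. Lousto and Zlochower~\cite{Lousto} evolved widely separated binaries for a few orbits and compared their decay rate with PN theory, and Ref.~\cite{Szilagyi} joined two overlapping simulations. Inferring a slow evolution from short, smoothly averaged bursts of a fast one is the idea of equation-free and heterogeneous multiscale methods~\cite{Kevrekidis,Engquist}; two-timescale models of extreme-mass-ratio inspirals are related~\cite{Hinderer}. Our worst-case viewpoint is that of optimal recovery~\cite{Micchelli}, and the use of the Borsuk--Ulam theorem follows Ref.~\cite{DeVore}.

We state our assumptions in Sec.~\ref{sec:prelim}. Section~\ref{sec:gapped} develops the construction and bounds its error and length. In Sec.~\ref{sec:FF} we turn to fitting factors, derive the lower bounds and compare with earlier work. Section~\ref{sec:disc} collects the limitations.

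\section{Preliminary considerations}\label{sec:prelim}

We consider the dominant mode $h=Ae^{-i\phi}$ of a nonprecessing, quasicircular binary with symmetric mass ratio $\eta$, in geometric units with total mass 1. The frequency $\omega=\dot\phi$ is taken to increase from zero to a final value $\omega_f$, which is reached at a finite time and kept thereafter. We call such a convex function $\phi$ a \emph{chirp}, and define
\beq
Q(\omega)=\frac{\omega^2}{\dot\omega}=\frac{d\phi}{d\ln\omega}.
\eeq
The number of orbits in a frequency interval is $\int Q\,d\ln\omega/(4\pi)$. The stationary phase $\Psi$ is the Legendre transform of $\phi$,
\begin{align}
\Psi(\omega)&=\sup_t\,[\omega t-\phi(t)],\qquad \omega^2\Psi''=Q,\nonumber\\
\phi(t)&=\sup_\omega\,[\omega t-\Psi(\omega)].\label{eq:legendre}
\end{align}
Thus $Q$ fixes the chirp up to a time and phase shift, which adds an affine function of $\omega$ to $\Psi$.

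If two chirps reach the frequency $\omega_e$ at the same time and phase, then $\delta=\Psi_2-\Psi_1$ is given for $\omega\le\omega_e$ by
\beq
\delta(\omega)=\int_\omega^{\omega_e}\Big(1-\frac{\omega}{\omega'}\Big)(Q_2-Q_1)\,d\ln\omega'.\label{eq:green}
\eeq
Inserting the maximizing frequency of each chirp into the transform of the other gives
\beq
-\delta(\omega_1(t))\le\phi_2(t)-\phi_1(t)\le-\delta(\omega_2(t)).\label{eq:sandwich}
\eeq

As in Ref.~\cite{Ohme}, we assume:
\begin{enumerate}
\item Stationarity: the error in the Fourier phase is the error in $\Psi$.
\item Errors in the Fourier amplitude are negligible.
\end{enumerate}
The mismatch is then
\beq
\mathcal M=1-\max_{t_0,\phi_0}\int\cos(\delta+\omega t_0+\phi_0)\,d\mu,
\eeq
where $d\mu\propto|\tilde h|^2df/S_n$ is the normalized noise-weighted spectrum. The detector and the total mass enter only through $\mu$.

Our goal is a model $\hat\Psi$ with
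\beq
\sup_\omega|\hat\Psi-\Psi|\le\epsilon\le1.\label{eq:goal}
\eeq
This implies $\mathcal M\le\epsilon^2/2$ for every $\mu$. The choice $\epsilon=0.24$ meets the usual 3\% detection threshold, and $\epsilon=1/\rho$ meets the indistinguishability criterion at SNR $\rho$~\cite{Lindblom}. By Eq.~(\ref{eq:legendre}), the time-domain phase is then also accurate to $\epsilon$ at all times, independently of assumptions 1 and 2.

To describe the PN error, we fix a frequency $\omega_m$ in the late inspiral, for example $\omega_m=0.06$, and write
\beq
y=\ln(\omega_m/\omega),\qquad Q=Q_{\rm PN}(y)+R(y)\quad(y\ge0).
\eeq
The approximant $Q_{\rm PN}$ is known and continuous. The remainder $R$ is unknown.
\begin{enumerate}\setcounter{enumi}{2}
\item There are positive constants $K,\alpha,B$ and a smoothness $s\in\{1,2,\dots,\infty\}$ such that $R$ is $s$ times continuously differentiable and
\beq
|R^{(n)}(y)|\le Ke^{-\alpha y}B^n\,n!\quad(0\le n\le s).\label{eq:class}
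\eeq
We call such an $R$ \emph{admissible}. Moreover, with $\beta=5/3$ and constants $\Gamma,Q_m\ge1$,
\beq
\Gamma^{-1}Q_me^{\beta y}\le Q_{\rm PN}\pm Ke^{-\alpha y}\le\Gamma Q_me^{\beta y}.\label{eq:Qbounds}
\eeq
\end{enumerate}
Equation~(\ref{eq:Qbounds}) says that $Q$ is comparable to its Newtonian value $5/(48\eta v^5)$, where $v=(\omega/2)^{1/3}$. If the first unknown PN term has relative order $v^p$, then $\alpha=(p-5)/3$ and $K\propto1/\eta$. Factors of $\ln v$ lower $\alpha$ by an arbitrarily small amount.

Assumption 3 contains the error model of Ref.~\cite{Ohme}. For the TaylorT1, T4 and F2 approximants, $Q$ is a rational function of $v$ and $\ln v$. If it has no pole for $0<\omega\le\omega_m$, the difference of two approximants extends analytically, with the same decay, to a neighborhood of fixed width around $y\ge0$. Cauchy's estimate then gives Eq.~(\ref{eq:class}) with $s=\infty$.

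By Eq.~(\ref{eq:green}), a standard hybrid with exact NR data for $y\le Y$ has phase error at most $Ke^{-\alpha Y}/\alpha$. We therefore define
\beq
Y=\frac1\alpha\ln\frac{8K}{\alpha\epsilon},\qquad Q_*=Q_me^{\beta Y}\propto\frac1\eta\,(\eta\epsilon)^{-\beta/\alpha},\label{eq:Qstar}
\eeq
and assume $Y\ge1$. A simulation from $y=Y$ to $y=0$ covers of order $Q_*$ orbits. This is the slow convergence pointed out in Ref.~\cite{MacDonald}.

Numerical errors cannot be neglected when short runs are used, so we model them as well. A \emph{run} is requested by naming a frequency interval. It returns a record
\beq
\phi_{\rm NR}(t)=\tilde\phi(t)+u(t),\qquad0\le t\le T.
\eeq
Here $\tilde\phi$ is a chirp with unknown time and phase origin. It sweeps through the requested interval during the record, with an uncontrolled margin of at most one GW cycle at each end. Both $\tilde\phi$ and $u$ may differ from run to run.
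\begin{enumerate}\setcounter{enumi}{3}
\item \emph{Secular errors.} The function $\tilde Q$ of the chirp $\tilde\phi$ is continuous for $y\ge0$, where it obeys $|\tilde Q-Q|\le\zeta Q$. It equals $Q$ above $\omega_m$.
\item \emph{Nonsecular errors.} The function $u$ is continuous and $|u|\le\sigma$. It is \emph{of order} $r$ if, on each time interval in which the frequency starts at some $\omega_0$ and at most doubles,
\beq
u=\omega_0^{-r}\,d^rU/dt^r\quad\text{with}\quad|U|\le\sigma.
\eeq
It is \emph{oscillatory} if for every $r$ there is such a $U$ with $|U|\le\sigma b^r$, where $b\ge1$ is fixed.
\end{enumerate}
Order $r=0$ allows arbitrary bounded errors. Sinusoids with frequencies above $\omega_0/b$ and amplitudes summing to at most $\sigma$ are oscillatory. This is our model for residual eccentricity, with $b\approx3$. Any phase error of the merger itself is counted in $u$.

Below, $c$ and $C$ denote small and large positive constants that may change from line to line. They depend only on $\alpha,B,\Gamma,s$ and $r$ or $b$, and in Sec.~\ref{sec:FF} on two further parameters $d$ and $\mu_0$. They do not depend on $\epsilon,K,Q_m,\sigma$ or $\zeta$.

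\section{Gapped hybrids}\label{sec:gapped}

\subsection{General procedure}\label{sec:procedure}

We reduce each short run to two mean frequencies, one at its beginning and one at its end. Suppose its frequencies are known in advance to lie in $[\omega_-,\omega_+]$, where $\omega_+\le\min(2\omega_-,\omega_m)$. Put $\tau=T/3$ and $L=\omega_-T$. Let $k\ge0$ be the convolution of $r+1$ normalized boxes of length $\tau/(r+1)$, supported in $[0,\tau]$, and define
\begin{align}
\bar\omega_{\rm in}&=\int k(t)\,\dot\phi_{\rm NR}(t)\,dt,\nonumber\\
\bar\omega_{\rm out}&=\int k(t-2\tau)\,\dot\phi_{\rm NR}(t)\,dt.\label{eq:means}
\end{align}
The derivative can be moved onto $k$, so the data need not be differentiated.

The contribution of $u$ to either mean is $\omega_0^{-r}$ times an $(r+1)$th difference quotient of $U$ with step $\tau/(r+1)$. For errors of order $r$ it is therefore at most $\omega_-\vartheta(L)$, with
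\beq
\vartheta(L)=\sigma\,[6(r+1)/L]^{r+1}.\label{eq:theta}
\eeq
For oscillatory errors there is an additional factor $b^r$, and we are free to choose $r$. For $L\ge6eb$ we take $r+1=\lfloor L/(6eb)\rfloor$ and may use
\beq
\vartheta(L)=\sigma\,e^{1-L/(6eb)}.\label{eq:thetaosc}
\eeq

We say that a remainder \emph{fits} the run if some chirp allowed for it by assumption 4 sweeps the requested interval, with the allowed margins, and reproduces both means to within $\omega_-\vartheta(L)$. The true remainder fits every run. The construction is now as follows.
\begin{enumerate}
\item Choose $y_0\ge0$ and perform one \emph{final run} from $y_0+1$ through merger. Set $\Psi_{\rm NR}(\omega)=\max_{0\le t\le T}[\omega t-\phi_{\rm NR}(t)]$.
\item Perform short runs at selected $y>y_0$ and compute the means (\ref{eq:means}).
\item Choose any admissible $\hat R$ that fits all short runs.
\item For $y\ge y_0$, solve $\omega^2\hat\Psi''=Q_{\rm PN}+\hat R$, with $\hat\Psi=\Psi_{\rm NR}$ at $y_0$ and at $y_0+1$. For $y<y_0$, set $\hat\Psi=\Psi_{\rm NR}$.
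\end{enumerate}
No step uses the time or phase of one run relative to another.

\subsection{Error contributions}

We bound the error of this hybrid in three stages: within one run, across the gaps, and over the whole waveform.

\emph{One run.} Let $Q_+$ bound all allowed $Q$ and $\tilde Q$ on $[\omega_-,\omega_+]$. We claim that if $R_1$ and $R_2$ both fit the run, then at some point of this interval
\beq
|R_1-R_2|\le\gamma\equiv12\,Q_+^2\,\frac{\vartheta(L)}{L}+2\zeta Q_+.\label{eq:onerun}
\eeq

Take the two fitting chirps, with frequencies $\omega_1(t)$ and $\omega_2(t)$. Their means differ by at most $2\omega_-\vartheta$ in each window. Let $D$ be the minimum of $|\tilde Q_2-\tilde Q_1|$ on $[\omega_-,\omega_+]$. If $D>0$, continuity lets us label the chirps so that $\tilde Q_2-\tilde Q_1\ge D$ throughout. Let $t_2(\omega)$ be the time at which the second chirp reaches $\omega$, and consider the lag
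\beq
\lambda(t)=t_2(\omega_1(t))-t=\int_{\omega_2(t)}^{\omega_1(t)}\frac{\tilde Q_2}{\omega^2}\,d\omega.\label{eq:lag}
\eeq
The first expression gives $\dot\lambda=\tilde Q_2/\tilde Q_1-1\ge D/Q_+$, so $\lambda(2\tau)-\lambda(\tau)\ge D\tau/Q_+$. Hence either $\lambda\ge D\tau/(2Q_+)$ on the whole last window, or $\lambda\le-D\tau/(2Q_+)$ on the whole first window.

The second expression shows that $\omega_1-\omega_2$ has the sign of $\lambda$ and magnitude at least $|\lambda|\omega_-^2/Q_+$. Since $k\ge0$, the means in one window differ by at least $D\tau\omega_-^2/(2Q_+^2)$. This must not exceed $2\omega_-\vartheta$, so $D\le12Q_+^2\vartheta/L$. Adding the secular tolerance of both chirps proves Eq.~(\ref{eq:onerun}).

For a sense of scale, take $Q_+=10^5$. A simulation from there to merger would last about $3Q_+/(20\pi)\approx4800$ orbits. Assume an oscillatory error with $\sigma=4\times10^{-4}$ and $b=3$, and a run with $L=750$, or about 60 orbits. With $r=14$ we have $\vartheta=(\sigma/3)(0.36)^{15}$, and the first term of Eq.~(\ref{eq:onerun}) is below $5\times10^{-3}$. The second term is equally small if $\zeta\approx2\times10^{-8}$.

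\emph{The gaps.} Divide an interval of width $w$ in $y$, which we call a \emph{panel}, into $n$ equal cells. Suppose that $|F|\le\gamma$ at one point $\xi_i$ in the middle half of each cell. Then $|\xi_i-\xi_l|\ge|i-l|\,w/(2n)$. On the panel, the absolute values of the Lagrange basis polynomials for these points sum to at most
\beq
\sum_{i=1}^n\frac{(2n)^{n-1}}{(i-1)!\,(n-i)!}=4^{n-1}\frac{n^n}{n!}\le(4e)^n\le11^n.
\eeq
The remainder formula of polynomial interpolation then gives, on the whole panel,
\beq
|F|\le11^n\gamma+\frac{w^n}{n!}\sup|F^{(n)}|.\label{eq:gaps}
\eeq

\emph{The whole waveform.} We align the true chirp with the chirp $\tilde\phi$ of the final run above $\omega_m$. For each requested frequency, the maximizing time of $\tilde\phi$ lies inside the record, so $\Psi_{\rm NR}$ is within $\sigma$ of $\tilde\Psi$. Together with Eq.~(\ref{eq:green}), this gives for $y\le y_0+1$
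\beq
|\Psi_{\rm NR}-\Psi|\le\sigma_f\equiv\sigma+\zeta\int_0^{y_0+1}Q\,dy.\label{eq:sigmaf}
\eeq

Let $\omega_a$ and $\omega_b=\omega_a/e$ be the frequencies at $y_0$ and $y_0+1$. Put $\theta=(\omega_a-\omega)/(\omega_a-\omega_b)$ and $\delta=\hat\Psi-\Psi$. For $\omega\le\omega_a$,
\begin{align}
\delta(\omega)={}&(1-\theta)\,\delta(\omega_a)+\theta\,\delta(\omega_b)\nonumber\\
&+\int_0^{\omega_a}G(\omega,\omega')\,(\hat R-R)\,d\ln\omega',\\
G={}&(1-\omega/\omega')_+-\theta\,(1-\omega_b/\omega')_+,\nonumber
\end{align}
because both sides have the same second derivative and agree at $\omega_a$ and $\omega_b$. We have $0\le\theta\le1/(1-e^{-1})$. Both terms of $G$ therefore lie in $[0,1]$, so $|G|\le1$, and $|1-\theta|+\theta<2.2$. We obtain
\beq
\sup_\omega|\hat\Psi-\Psi|\le\int_{y_0}^\infty|\hat R-R|\,dy+2.2\,\sigma_f.\label{eq:budget}
\eeq
An error in $Q$ thus counts only through its integral over $\ln\omega$, however many orbits a gap contains. Equations~(\ref{eq:onerun}), (\ref{eq:gaps}) and (\ref{eq:budget}) form an explicit error budget that can be evaluated before any simulation is made.

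\subsection{Application}\label{sec:application}

We now place the runs. Let $N_m$ be the number of orbits above $\omega_m$, which every hybrid needs, and define
\begin{align}
L_*&=(\sigma Q_*^2/\epsilon)^{1/(2+r)},\nonumber\\
k_*&=\begin{cases}Y^2,&s=\infty,\\(Y^2e^{\alpha Y})^{1/s},&s<\infty.\end{cases}
\end{align}

\begin{result}\label{res:upper}
Let $\sigma\le c\epsilon$ and $\zeta\le c\epsilon/Q_*$. There is a list of at most $Ck_*$ short runs and one final run, fixed in advance, for which every gapped hybrid satisfies Eq.~(\ref{eq:goal}). The total number of orbits is
\beq
N\le N_m+C\,(Q_m+X),
\eeq
where
\begin{itemize}
\item[(a)] $X=L_*+k_*$ for errors of order $r$, provided that $s>\alpha(2+r)/(2\beta)$;
\item[(b)] $X=k_*\ln Q_*$ for oscillatory errors. In particular, $X\le\ln^3Q_*$ if $s=\infty$.
\end{itemize}
\end{result}

To prove this, we cut the inspiral into bands $S_j=[Y-j,Y-j+1]$ with integer $1\le j\le Y$, so that $S_1$ has the lowest frequencies. On $S_j$, all allowed $Q$ and $\tilde Q$ lie between
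\beq
Q_j^-=\frac{Q_*e^{-\beta j}}{2\Gamma}\quad\text{and}\quad Q_j^+=2\Gamma Q_*e^{-\beta(j-1)}.
\eeq
We divide $S_j$ into $m_j$ equal panels of $n_j$ cells each, where
\begin{align}
n_j&=\begin{cases}\lceil j/2\rceil,&s=\infty,\\ s,&s<\infty,\end{cases}\nonumber\\
m_j&=\big\lceil B\,(2\alpha j^2e^{\alpha j})^{1/n_j}\big\rceil.\label{eq:design}
\end{align}
The number of cells $k_j=m_jn_j$ is at most $Cj$ for $s=\infty$ and at most $C(j^2e^{\alpha j})^{1/s}$ otherwise. In both cases $\sum_jk_j\le Ck_*$.

\emph{Lengths of the runs.} We choose $L_j$ such that
\beq
12\cdot11^{n_j}(Q_j^+)^2\,\frac{\vartheta(L)}{L}\le\frac{\epsilon}{8j^2}\quad\text{for all }L\ge L_j.\label{eq:Lj}
\eeq
In case (a), Eq.~(\ref{eq:theta}) allows
\beq
L_j=CL_*\big(11^{n_j}j^2e^{-2\beta j}\big)^{1/(2+r)}.
\eeq
The terms $k_jL_j/L_*$ are then bounded by a convergent geometric series. For $s=\infty$ this follows from $\sqrt{11}<e^\beta$, and for finite $s$ from $\alpha/s<2\beta/(2+r)$. In case (b), the factor $11^{n_j}j^2e^{-2\beta j}$ is bounded and $\sigma\le\epsilon$, so Eq.~(\ref{eq:thetaosc}) allows $L_j=C\ln Q_*$. In either case there is a constant $C_1$ with
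\beq
\sum_jk_j\,(L_j+2\pi)\le C_1X.\label{eq:sum}
\eeq

\emph{Positions of the runs.} Let $J$ be the largest $j\le Y$ with $Q_j^-\ge4C_1X$, or $J=0$ if there is none, and put $y_0=Y-J$. In every cell of the bands $j\le J$ we request the centered interval of half-width $L_j/Q_j^-$ in $y$. A margin of one cycle adds at most $2\pi/Q_j^-$ on each side, and Eq.~(\ref{eq:sum}) gives
\beq
(L_j+2\pi)/Q_j^-\le1/(4k_j).
\eeq
Every allowed chirp therefore stays in the middle half of the cell during the record. We take this middle half as $[\omega_-,\omega_+]$, so that $\omega_+/\omega_-\le e^{1/2}<2$. The duration is at least $2L_j/\omega_+$, which gives $L\ge L_j$.

\emph{Number of orbits.} A short run in $S_j$ covers at most $C(L_j+1)$ orbits, and by Eq.~(\ref{eq:sum}) all of them together cover at most $CX$. The final run covers at most $N_m+CQ_*e^{-\beta J}$ orbits. Since $J$ is maximal, either $J>Y-1$ or $Q_{J+1}^-<4C_1X$. In both cases $Q_*e^{-\beta J}\le C(Q_m+X)$, which proves the bound on $N$.

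\emph{Accuracy.} We apply Eq.~(\ref{eq:gaps}) to $F=\hat R-R$ on each panel, with the points $\xi_i$ supplied by Eq.~(\ref{eq:onerun}). On $S_j$ we have $2Ke^{-\alpha y}\le\alpha\epsilon e^{\alpha j}/4$. Using Eqs.~(\ref{eq:design}) and (\ref{eq:Lj}),
\begin{align}
|\hat R-R|&\le\frac{\epsilon}{8j^2}+2\cdot11^{n_j}\zeta Q_j^++\frac{\alpha\epsilon}{4}e^{\alpha j}\Big(\frac{B}{m_j}\Big)^{n_j}\nonumber\\
&\le\frac{\epsilon}{4j^2}+2\cdot11^{n_j}\zeta Q_j^+.\label{eq:band}
\end{align}
The sum over the bands is at most $\pi^2\epsilon/24+C\zeta Q_*$, again because $\sqrt{11}<e^\beta$. The region $y>Y$ contributes at most $2Ke^{-\alpha Y}/\alpha=\epsilon/4$ to Eq.~(\ref{eq:budget}), and $\sigma_f\le\sigma+C\zeta Q_*$. Altogether,
\beq
\sup|\hat\Psi-\Psi|\le0.67\,\epsilon+2.2\,\sigma+C\zeta Q_*\le\epsilon
\eeq
if $c$ is small enough. This proves Result~\ref{res:upper}.

The proof does not depend on how $\hat R$ is found. Any calibrated inspiral model that obeys Eq.~(\ref{eq:class}) and fits the short runs inherits the guarantee.

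One may also fit just one coefficient per run. Take $\hat R$ to be a polynomial of degree $n_j-1$ on each panel and zero for $y>Y$, and replace $B$ by $11B$ in $m_j$. The Taylor polynomial of $R$ is then accurate on the panel to $z_j=11^{-n_j}\epsilon/(16j^2)$. It fits the runs if the test admits all continuous $\tilde Q\in[Q_j^-,Q_j^+]$ within $\zeta Q_j^++z_j$ of $Q_{\rm PN}+\hat R$. For any polynomial that passes this test, Eq.~(\ref{eq:onerun}) gains a term $z_j$. The last term in the first line of Eq.~(\ref{eq:band}) becomes $(11^{n_j}+1)z_j\le\epsilon/(8j^2)$, and the rest of the proof is unchanged.

\section{Fitting factors}\label{sec:FF}

\subsection{General}

Optimizing over physical parameters reduced the mismatches of Ref.~\cite{Ohme} by about a factor of ten. One may therefore ask whether optimization, or a better use of one long run, could do as well as Result~\ref{res:upper}. To answer this we consider arbitrary modeling strategies.

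A \emph{scheme} requests finitely many runs, each of which may depend on the earlier records. It then returns a template family with $d\ge1$ real parameters, in addition to $t_0$ and $\phi_0$. The family may be any function of the records and of information that does not depend on $R$. We call the scheme \emph{accurate to} $\epsilon$ if the following holds for every admissible $R$, all allowed records and every total mass: the recovered template has mismatch at most $\epsilon^2/2$ with the signal, and the recovered parameters depend continuously on the signal.

Continuity is automatic for a continuous family with a compact parameter range and a unique best fit. It is trivial if no optimization is performed.

We also need the detector to see the relevant frequencies.
\begin{enumerate}\setcounter{enumi}{5}
\item For each $\omega_*\le\omega_m$ there is a total mass for which $\mu$ has density at least $\mu_0>0$ with respect to $x=\omega/\omega_*$ on the octave $1/2\le x\le1$.
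\end{enumerate}
Changing the total mass slides any octave into the sensitive band. If the mass range is restricted, it is enough that assumption 6 holds at the single frequency used below, which lies at $y=Y+O(1)$.

\begin{result}\label{res:lower}
Let $\epsilon\le c$ and $Y\ge C$, and let a scheme be accurate to $\epsilon$. Then:
\begin{itemize}
\item[(a)] The secular tolerance obeys $\zeta\le C\epsilon/Q_*$.
\item[(b)] For some admissible signal, one of the runs covers at least $cL_*$ orbits if the errors are of order $r$. It covers at least $c\ln(\sigma Q_*^2/\epsilon)-C$ orbits if they are oscillatory.
\item[(c)] If all runs continue to merger, then for some admissible signal one of them covers at least $cQ_*/\Lambda-CQ_m$ orbits. Here $\Lambda=1$ for $s<\infty$, and $\Lambda=[\ln(C\epsilon/\zeta Q_*)]^{\beta/B}$ for $s=\infty$ and $\zeta>0$.
\end{itemize}
\end{result}

We prove this in two steps. First we find a set of signals that no $d$-parameter family can cover. Then we show that inadequate runs cannot tell these signals apart.

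\subsection{Signals that no family can cover}

For a unit vector $\mathbf p\in\mathbb R^{d+1}$, let $P(z)=\sum_{l=0}^dp_lz^l$. With $x=\omega/\omega_*=e^{y_*-y}$, define for $y\ge0$
\begin{align}
g_{\mathbf p}&=a\,\chi(x)\,x^\alpha P(x^B),\nonumber\\
\chi(x)&=\begin{cases}\exp(-x^B),&s=\infty,\\(1-x^B)_+^{s+1},&s<\infty.\end{cases}
\end{align}
We set $g_{\mathbf p}=0$ above $\omega_m$, where all signals share one fixed $Q$. The constants $a>0$ and $y_*$ will be chosen shortly. Directly from the definition,
\begin{gather}
|g_{\mathbf p}|\le Ca\,x^{-2\beta},\qquad|g_{\mathbf p}|\le Ca\,x^{-\beta}\chi^{1/2},\nonumber\\
\int|g_{\mathbf p}|\,dy\le Ca.\label{eq:gbounds}
\end{gather}

The derivatives with respect to $y$ obey $|g_{\mathbf p}^{(n)}|\le C_0\,a\,x^\alpha B^nn!$ for $n\le s$, with a constant $C_0$. For finite $s$ this follows by differentiation. For $s=\infty$ we use Cauchy's estimate on discs of radius $1/B$ in $y$. There $|\arg x^B|\le1$, so $\operatorname{Re}x^B\ge|x^B|/2$ and $\chi P$ is bounded. All $g_{\mathbf p}$ are thus admissible if we fix $y_*$ by
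\beq
C_0\,a\,e^{\alpha y_*}=K.\label{eq:ystar}
\eeq

On the octave $1/2\le x\le1$, the remainder $g_{\mathbf p}$ changes $\Psi$ by $aD_{\mathbf p}(x)$ plus an affine function. Here $D_{\mathbf p}''=\chi x^{\alpha-2}P(x^B)$ and $D_{\mathbf p}(1)=D_{\mathbf p}'(1)=0$. Let $\kappa=1/[4(d+1)]$ and
\beq
\Delta_{\mathbf p}(x)=D_{\mathbf p}(x+\kappa)-2D_{\mathbf p}(x)+D_{\mathbf p}(x-\kappa).
\eeq
The octave consists of $d+1$ intervals of length $2\kappa$, and $P$ has at most $d$ zeros. So $D_{\mathbf p}''$ has a fixed sign inside one of these intervals, and $\Delta_{\mathbf p}\ne0$ at its midpoint. By continuity and compactness of the unit sphere,
\beq
c_0\equiv\min_{\mathbf p}\|\Delta_{\mathbf p}\|_{L^2[1/2+\kappa,\,1-\kappa]}>0.
\eeq
We now choose $a=7\epsilon/(c_0\sqrt{\mu_0})$. Equation~(\ref{eq:ystar}) then gives $|y_*-Y|\le C$. Hence $y_*\ge0$, and $Q_me^{\beta y_*}$ is comparable to $Q_*$.

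We claim that \emph{a scheme is not accurate to $\epsilon$ if one set of its records is allowed for all remainders $g_{\mathbf p}$.} Suppose it were, and take the total mass from assumption 6. All these signals receive the same family. The recovered parameters define a continuous map from the sphere $S^d$ to $\mathbb R^d$. By the Borsuk--Ulam theorem, any such map takes the same value at some pair $\pm\mathbf p$.

The two normalized signals with remainders $g_{\pm\mathbf p}$ are then each within distance $\epsilon$ of a shifted copy of one template. After a relative time and phase shift they are within $2\epsilon$ of each other. So for some real $b_0,b_1$, the function $z(x)=\exp[i(2aD_{\mathbf p}+b_0+b_1x)]$ obeys
\beq
\|z-1\|_{L^2[1/2,1]}\le2\epsilon/\sqrt{\mu_0}.
\eeq
The shifts cancel in the product
\beq
e^{2ia\Delta_{\mathbf p}(x)}=z(x+\kappa)\,z(x-\kappa)\,\bar z(x)^2.
\eeq
For numbers of modulus one, $|\prod_iz_i-1|\le\sum_i|z_i-1|$. It follows that $\|e^{2ia\Delta_{\mathbf p}}-1\|\le8\epsilon/\sqrt{\mu_0}$.

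On the other hand, $|2a\Delta_{\mathbf p}|\le\pi$ for $\epsilon\le c$, so the same norm is at least $4ac_0/\pi$. This requires $a\le2\pi\epsilon/(c_0\sqrt{\mu_0})$, which contradicts our choice of $a$ and proves the claim.

\subsection{Limits on the simulations}

We give the scheme error-free records of the signal $R=0$, with margins of half a cycle. If each record is also allowed for every $g_{\mathbf p}$, the scheme makes the same requests for all these signals, and the claim shows that it fails.

\emph{Parts (a) and (c).} Equations~(\ref{eq:Qbounds}) and (\ref{eq:gbounds}) give
\beq
\frac{|g_{\mathbf p}|}{Q_{\rm PN}+g_{\mathbf p}}\le\frac{C\epsilon}{Q_*}\,\chi(x)^{1/2}.\label{eq:relative}
\eeq
If $\zeta\ge C\epsilon/Q_*$, then $\tilde Q=Q_{\rm PN}$ is an allowed secular error for every $g_{\mathbf p}$ and every run. This proves (a).

More generally, a record is allowed if the right-hand side of Eq.~(\ref{eq:relative}) is at most $\zeta$ at its lowest frequency. Indeed, $\chi$ is nonincreasing, so we can take $\tilde Q=Q_{\rm PN}$ on the record and clip $\tilde Q$ to the allowed range elsewhere. Some run must therefore start at an $x$ with $\chi(x)^{1/2}>\zeta Q_*/(C\epsilon)$. For finite $s$ this means $x<1$, and for $s=\infty$ it means $x^B<2\ln(C\epsilon/\zeta Q_*)$. By Eq.~(\ref{eq:Qbounds}), a run from there to merger covers at least $cQ_*x^{-\beta}-CQ_m$ orbits. This proves (c).

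\emph{Part (b).} Suppose that no record contains more than $\Phi$ radians of GW phase. The margins ensure $\Phi\ge2\pi$. Take one record $\phi_0(t)$, with final frequency $\omega_e$. Let $\phi_{\mathbf p}$ be the chirp with remainder $g_{\mathbf p}$, aligned with $\phi_0$ at $\omega_e$.

For small $\epsilon$, Eq.~(\ref{eq:gbounds}) gives $\int|g_{\mathbf p}|\,dy\le1/2$. By Eqs.~(\ref{eq:green}) and (\ref{eq:sandwich}), the two phases differ by at most $1/2$ during the record. The phases at which they reach a given frequency $\omega\le\omega_e$ also differ by at most $1/2$. Hence $\phi_{\mathbf p}$ sweeps the requested interval with allowed margins, and it accumulates at most $2\Phi$ radians.

We can now bound the phase difference more sharply. Let $\omega$ be the frequency of either chirp at some time in the record. For $\omega\le\omega'\le\min(\omega_e,\omega_m)$, let $\varphi(\omega')\le2\Phi$ be the phase that this chirp accumulates from $\omega$ to $\omega'$. By Eq.~(\ref{eq:Qbounds}),
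\beq
1-\frac\omega{\omega'}\le\ln\frac{\omega'}\omega\le\frac{\Gamma\varphi}{Q_me^{\beta y'}},\qquad d\ln\omega'\le\frac{\Gamma\,d\varphi}{Q_me^{\beta y'}}.
\eeq
We insert this and $|g_{\mathbf p}|\le Ca\,e^{2\beta(y'-y_*)}$ into Eq.~(\ref{eq:green}). The dependence on $y'$ cancels, and $|\delta(\omega)|\le C\epsilon\Phi^2/Q_*^2$. Equation~(\ref{eq:sandwich}) then shows that $u=\phi_0-\phi_{\mathbf p}$ obeys
\beq
|u|\le C\epsilon\Phi^2/Q_*^2
\eeq
throughout the record.

On any subinterval with initial frequency $\omega_0$, let $U$ be $\omega_0^r$ times the $r$-fold integral of $u$. The product of $\omega_0$ and the duration is at most $2\Phi$, so
\beq
|U|\le\frac{(2\Phi)^r}{r!}\sup|u|\le b^re^{2\Phi/b}\sup|u|.
\eeq
Thus $u$ is an allowed error of order $r$ if $C\epsilon\Phi^{2+r}/Q_*^2\le\sigma$. It is an allowed oscillatory error if $C\epsilon\Phi^2e^{2\Phi/b}/Q_*^2\le\sigma$. An accurate scheme must violate the relevant inequality. This proves (b) and completes the proof of Result~\ref{res:lower}.

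\subsection{Comparison with previous results}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
PN order & 2.5 (spin) & 3.5 & 4.5\\
$\alpha$ & $1/3$ & $1$ & $5/3$\\ \hline
runs to merger & $\eta^{-6}\rho^{5}$ & $\eta^{-8/3}\rho^{5/3}$ & $\eta^{-2}\rho$\\
gapped, $r=1$ & $\eta^{-4}\rho^{10/3}$ & $\eta^{-16/9}\rho^{10/9}$ & $\eta^{-4/3}\rho^{2/3}$\\
gapped, $r=2$ & $\eta^{-3}\rho^{5/2}$ & $\eta^{-4/3}\rho^{5/6}$ & $\eta^{-1}\rho^{1/2}$\\
gapped, oscillatory & \multicolumn{3}{c}{$\ln^3(\rho/\eta)$}
\end{tabular}
\end{ruledtabular}
\caption{Scaling of the number of NR orbits for indistinguishability at SNR $\rho=1/\epsilon$. All rows use the same tolerances, $\sigma=c\epsilon$ and $\zeta=c\epsilon/Q_*$, and omit the $O(1/\eta)$ orbits near merger. The first three rows are necessary and sufficient as $\rho\to\infty$ and need only $s=3$. The last row is sufficient for $s=\infty$. Logarithms in the PN remainder change the exponents by an arbitrarily small amount.}
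\label{tab:scaling}
\end{table}

Table~\ref{tab:scaling} combines the two results. Its first row is the setting of Refs.~\cite{Hannam,MacDonald,Boyle,Ohme}. There, $Q_*$ orbits suffice by Eq.~(\ref{eq:budget}) with $y_0=Y$, and they are necessary by Result~\ref{res:lower}(c). The gain from optimization found in Ref.~\cite{Ohme} is therefore limited to a constant factor in the worst case, for any fixed number of parameters. The same holds for fitting PN parameters or calibration coefficients to runs that end in merger. Higher PN orders lower the exponent but always leave a power law.

Gapped hybrids change this scaling at the same numerical tolerances. For errors of order $r$, Results~\ref{res:upper}(a) and \ref{res:lower}(b) agree, and the optimal number of orbits is
\beq
N\asymp\left(\frac{\sigma Q_*^2}{\epsilon}\right)^{1/(2+r)}\label{eq:law}
\eeq
whenever this exceeds $N_m+Q_m+k_*$. For arbitrary bounded errors ($r=0$), the gain over a standard hybrid is of order $\sqrt{\epsilon/\sigma}$, so extra precision can be traded for length. For $r\ge1$ the exponent drops without any extra precision.

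For oscillatory errors and an analytic remainder, the power law disappears. The PN order then affects only the constant in front of $\ln^3(\rho/\eta)$. This includes the highly spinning, unequal-mass systems that were excluded in Ref.~\cite{Ohme}, provided that assumptions 1--5 hold for them.

\section{Discussion}\label{sec:disc}

The long simulations demanded by earlier studies result from requiring the NR data to be contiguous. Once gaps are allowed, one merger run and $O(\ln^2(\rho/\eta))$ short runs can determine the whole phase to within $1/\rho$. The accompanying lower bounds show which requirements remain. Several limitations should be kept in mind.

First, the regularity of the PN remainder is an assumption. It holds for the differences between approximants that are commonly used as error estimates, but we have not derived it from Einstein's equations, and $K$ and $B$ must be estimated in practice. The power-law gains need only a few derivatives. The logarithmic bound uses analyticity.

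Second, gaps do not relax the secular accuracy. Result~\ref{res:lower}(a) shows that every scheme needs $\zeta\lesssim\epsilon/Q_*$, which complements the length dependence of NR errors found in Ref.~\cite{Mitman}. For gapped hybrids this tolerance must also cover unintended differences in masses and spins between runs, including the drift caused by horizon absorption. In a single run, a constant offset in these parameters merely relabels the binary. We do not claim that present codes meet this tolerance or that their errors are purely oscillatory; see Ref.~\cite{Chaudhary} for their current limits. An error floor of order $r$ restores the power law (\ref{eq:law}), with the size of that floor as $\sigma$.

Third, the constants are far from optimized, and we have not determined the SNR at which gaps begin to pay off for a given code. The gain concerns requirements that are very long by present standards. It does not shorten the roughly ten orbits that already suffice to detect moderate systems.

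Fourth, we have counted orbits, not computing time. Discarding $N_0$ orbits of junk radiation in each short run adds at most $CN_0k_*$ to the total. Orbits at large separation also last longer. For $s=\infty$ and oscillatory errors, summing over the bands gives a total duration $O(e^Y\ln Q_*/\omega_m)$ for the short runs, compared with $Q_*e^Y/\omega_m$ for a standard hybrid. The saving is large, but the evolved time still grows as a power of $\rho$.

Finally, the lower bounds concern phase data and the class (\ref{eq:class}). A scheme that measures other observables, or relies on more structure in the remainder, is not bound by them. We have also left out amplitude errors, higher modes and precession.

A natural next step is a direct test on existing long simulations. One could cut short segments from them, discard their relative times and phases, and check how well the gaps are recovered. This would measure the effective $\sigma$, $r$ and $B$, and show where the asymptotic gain becomes a practical one.

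\end{document}
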